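\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\chis}[1]{\chi_{\mathrm{st}}'(#1)}
\newcommand{\chisl}[1]{\mathrm{ch}_{\mathrm{st}}'(#1)}
\newcommand{\ph}{\varphi}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\case}[1]{\smallskip\noindent\textit{#1}}

\title{Star edge-coloring of subcubic graphs with six colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring is a \textit{star edge-coloring} if it is proper and every path or cycle with four edges receives at least three colors.
We prove that the list star chromatic index of every subgraph of a cubic graph with at most one bridge is at most $6$.
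This covers all bridgeless and all bipartite subcubic graphs.
We deduce that every subcubic graph has star chromatic index at most $6$, as conjectured by Dvo\v{r}\'{a}k, Mohar and \v{S}\'{a}mal.
Both bounds are best possible.

\bigskip
\noindent\textbf{Keywords:} star edge-coloring, star chromatic index, list star chromatic index, subcubic graph.
\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. A graph is \textit{subcubic} if all its degrees are at most $3$, and \textit{cubic} if they all equal $3$.
In a \textit{star edge-coloring}, adjacent edges get different colors, and no path or cycle with four edges is bichromatic.
The \textit{star chromatic index} $\chis{G}$ is the least number of colors in such a coloring of $G$.
The \textit{list star chromatic index} $\chisl{G}$ is the least $k$ such that a star edge-coloring can be chosen from any lists of size $k$ assigned to the edges.

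This coloring goes back to Liu and Deng~\cite{LD}; see~\cite{LS} for a survey. The basic result on subcubic graphs, and the main conjecture about them, come from~\cite{DMS}.

\begin{theorem}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
Every subcubic graph $G$ satisfies $\chis{G}\le 7$. Moreover, $\chis{K_{3,3}}=6$.
\end{theorem}

\begin{conjecture}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]\label{conj}
Every subcubic graph $G$ satisfies $\chis{G}\le 6$.
\end{conjecture}

The conjecture has been verified for restricted classes, among them outerplanar graphs~\cite{BLMSS}, cubic Halin graphs~\cite{CGR}, and graphs of maximum average degree below $5/2$~\cite{KKR,LSS} and below $8/3$~\cite{PV}.

It was also asked in~\cite{DMS} whether lists of size $7$, or even $6$, suffice for subcubic graphs.
Kerdjoudj, Kostochka and Raspaud~\cite{KKR} proved that size $8$ suffices, and size $6$ when the maximum average degree is below $5/2$.
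To our knowledge, the best general bound is the following one from~\cite{LMS}.

\begin{theorem}[Lu\v{z}ar, Mockov\v{c}iakov\'{a}, Sot\'{a}k, 2017]\label{thm:seven}
Every subcubic graph $G$ satisfies $\chisl{G}\le 7$.
\end{theorem}

We lower this bound to the optimal value under a restriction on bridges.

\begin{theorem}\label{thm:list}
If $G$ is a subgraph of a cubic graph with at most one bridge, then
$$\chisl{G}\le 6\,.$$
\end{theorem}

Call a bridge of a subcubic graph $G$ \textit{closed} if all vertices on one of its two sides have degree $3$ in $G$.

\begin{corollary}\label{cor}
If a subcubic graph $G$ has no closed bridge, in particular if it is bridgeless or bipartite, then $\chisl{G}\le 6$.
\end{corollary}

Without lists no restriction is needed, so Conjecture~\ref{conj} is true.

\begin{theorem}\label{thm:six}
Every subcubic graph $G$ satisfies
$$\chis{G}\le 6\,.$$
\end{theorem}

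As in~\cite{DMS,LMS}, we color a matching first, and then the remaining cycles with colors that do not occur on nearby matching edges.
Our use of a $2$-factor of Kaiser and \v{S}krekovski follows~\cite{DMS}, and starting a cycle with a color absent from the next list is a standard device~\cite{ERT,LMS}.
With six colors, however, the edges of a cycle may be left with only two colors each.
The new ingredient is a set of extra conditions on the matching which makes two colors enough, and which is sparse enough to be satisfied almost greedily.

\section{Proofs of Theorems~\ref{thm:list} and~\ref{thm:six}}

We begin with cycles having lists of size two. Next we choose a $2$-factor and attach conditions to each of its cycles. Finally, we color the complementary matching and derive the theorems. Distances between edges are measured in the line graph.

\subsection{Cycles with short lists}

Let $C$ be a cycle with edges $a_0,\dots,a_{n-1}$ in this order, indices taken modulo $n\ge4$. Each $a_i$ has a list $R_i$ with $|R_i|\ge2$, and its color is denoted by $\ph_i$. We call $C$ \textit{colorable} if it has a star edge-coloring from these lists. A proper coloring is a star edge-coloring exactly when, for all $i$,
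\begin{equation}
\ph_i\ne\ph_{i+2}\quad\text{or}\quad\ph_{i+1}\ne\ph_{i+3}. \tag{$*_i$}
\end{equation}
The pair $a_j,a_{j+1}$ is \textit{junction $j$}. It is \textit{good} if $|R_j\cup R_{j+1}|\ge3$. At a good junction, given $\ph_{j+2}$, we can choose $\ph_j\ne\ph_{j+1}$, both different from $\ph_{j+2}$. We call this \textit{step $j$}. It ensures $(*_{j-1})$ and $(*_j)$.

An \textit{anchor} at $j$ is a color $s\in R_j\setminus R_{j+2}$ such that $R_{j+1}\ne\set{s,x}$ for all $x\in R_{j+2}$. Step $j$ can then be made with $\ph_j=s$, whatever $\ph_{j+2}\in R_{j+2}$ is. We record one observation.
\begin{quote}
(A) If junction $j$ is good, $R_j\cap R_{j+2}\subseteq R_{j+1}$, and there is no anchor at $j$, then $R_j\subseteq R_{j+1}\cap R_{j+2}$ and $|R_{j+1}|\ge3$.
\end{quote}
Indeed, a color of $R_j\setminus R_{j+1}$ would be an anchor. So $R_j\subseteq R_{j+1}$ and $|R_{j+1}|\ge3$, and then a color of $R_j\setminus R_{j+2}$ would be an anchor too.

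\begin{lemma}\label{lem:c4}
If $n=4$, then $C$ is colorable unless all lists are the same set of size $2$.
\end{lemma}

\begin{proof}
We may assume that all lists have size $2$ and $R_0\neq R_1$. Choose $\ph_0\notin R_1$, then $\ph_3\ne\ph_0$ and $\ph_2\ne\ph_3$. Take $\ph_1\ne\ph_3$ if $\ph_2=\ph_0$, and $\ph_1\ne\ph_2$ otherwise.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $n\ge6$ and let all lists contain two colors $\alpha,\beta$. Let $T$ be a matching of edges with lists of size at least $3$. If $C-T$ consists of paths with one or two edges, and some edge of $T$ lies between two one-edge paths, then $C$ is colorable.
\end{lemma}

\begin{proof}
If $n-|T|$ is odd, remove that edge from $T$. Color the edges outside $T$ alternately with $\alpha$ and $\beta$ around $C$, and the edges of $T$ with other colors. Any four consecutive edges meet $T$, and the two neighbors of an edge of $T$ have different colors. So no four consecutive edges are bichromatic.
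\end{proof}

\begin{lemma}\label{lem:odd}
Let $n\ge5$ be odd and let the junctions $1,3,\dots,n-2$ be good. If $|R_0\cup R_1\cup R_2|\ge4$, then $C$ is colorable.
\end{lemma}

\begin{proof}
Choose $\ph_0=s$, outside $R_1\cup R_2$ if this union has only three colors. Make steps $n-2,\dots,5,3$ and put $x=\ph_3$. If neither $R_1$ nor $R_2$ equals $\set{s,x}$, give $a_1,a_2$ distinct colors outside $\set{s,x}$. Otherwise $|R_1\cup R_2|\ge4$. If $R_1=\set{s,x}$, take $\ph_1=x$ and $\ph_2\notin\set{s,x,\ph_4}$. If $R_2=\set{s,x}$, take $\ph_2=s$ and $\ph_1\notin\set{s,x,\ph_{-1}}$. In each case $(*_{-1})$, $(*_0)$ and $(*_1)$ hold.
\end{proof}

\begin{lemma}\label{lem:even}
Let $n\ge6$ be even and let all even junctions be good. Then $C$ is colorable in each of the following cases:
\begin{itemize}
\item[$(a)$] $R_0\not\subseteq R_1\cup R_2$;
\item[$(b)$] $|R_1|\ge3$ and $|R_2|\ge3$;
\item[$(c)$] $R_j\cap R_{j+2}\subseteq R_{j+1}$ for all even $j$;
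\item[$(d)$] $|R_0\cup R_1|\ge4$.
\end{itemize}
\end{lemma}

\begin{proof}
If there is an anchor at an even $j$, we give it to $a_j$ and make steps $j-2,j-4,\dots$ around $C$, ending with step $j$. This settles $(a)$. In case $(b)$, at most one color $s$ has the property that deleting it from $R_2$ makes junction $2$ not good. Deleting any other $s\in R_0$ from $R_2$ makes it an anchor at $0$. In case $(c)$, if no even index has an anchor, then (A) shows that Lemma~\ref{lem:alt} applies with $T=\set{a_1,a_3,\dots,a_{n-1}}$.

In case $(d)$, shrink all lists to size $2$, keeping the even junctions good and making $R_0\cap R_1=\emptyset$. We may assume that there is no anchor at $0$ or $2$. Then $R_0=R_2$, and either
$$R_2=R_4,\qquad\text{or}\qquad R_2=\set{\alpha,\beta},\ R_3=\set{\beta,\gamma},\ R_4=\set{\alpha,\gamma}.$$
Write $R_2=\set{s,s'}$, where $s'\notin R_3$ in the first case and $s=\alpha$ in the second. Put $\ph_0=s$ and make steps $n-2,\dots,2$. If $\ph_2\ne s$, any $\ph_1\in R_1$ completes the coloring, so let $\ph_2=s$. In the first case $\ph_4=s'$. We reset $\ph_2=s'$ and choose $\ph_3\in R_3\setminus\set{\ph_5}$ and $\ph_1\in R_1\setminus\set{\ph_3}$. In the second case $\ph_4=\gamma$ and $\ph_3=\beta\notin R_1$, and we choose $\ph_1\in R_1\setminus\set{\ph_{-1}}$.
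\end{proof}

\subsection{The $2$-factor}

We use the following result of~\cite{KS}.

\begin{theorem}[Kaiser, \v{S}krekovski, 2008]\label{thm:ks}
Every bridgeless cubic graph has a $2$-factor that meets all minimal edge-cuts of size $3$ or $4$.
\end{theorem}

One edge $z$ of the graph $H$ in this theorem can be required to lie in the $2$-factor. To see this, replace each edge of $K_4$ by a copy of $H-z$ attached by two edges, apply the theorem, and look at a copy whose attaching edges are in the $2$-factor. Inserting copies of $K_4-e$ in the same way reduces the statement to simple graphs.

The \textit{span} of a chord of a cycle is the distance between its ends along the cycle.

\begin{lemma}\label{lem:factor}
A connected cubic graph $G$ with at most one bridge has a $2$-factor $F$ such that
\begin{itemize}
\item[$(a)$] for each chordless $4$-cycle $Q$ of $F$, the graph $G-V(Q)$ has two components, each attached to two opposite vertices of $Q$;
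\item[$(b)$] no $8$-cycle of $F$ has more than two chords of span $4$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ is bridgeless, apply Theorem~\ref{thm:ks}. Otherwise delete the bridge, suppress its two ends, and apply the theorem to both components with the new edges prescribed. A chordless $4$-cycle through an end of the bridge would come from a triangle whose $3$-edge-cut is missed, so there is none. For any other chordless $4$-cycle $Q$ of $F$, the four edges leaving $Q$ do not form a minimal cut. Hence $G-V(Q)$ has two components, each attached by two edges.

Suppose that $Q=v_0v_1v_2v_3$ and that the components are attached to $v_0,v_1$ and to $v_2,v_3$. Let $D$ be a smallest component among those containing no bridge of $G$, say attached by $v_2u_2$ and $v_3u_3$. Then $D+u_2u_3$ is bridgeless and cubic. Apply Theorem~\ref{thm:ks} to it with $u_2u_3$ prescribed, replace this edge by the path $u_2v_2v_1v_0v_3u_3$, and use the result in place of $F$ on $D\cup Q$. This destroys $Q$. Every new chordless $4$-cycle lies in $D$, again separates $G$ into two components attached by two edges each, and one of them is a proper part of $D$. So the process terminates, and gives $(a)$.

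If an $8$-cycle $v_0\dots v_7$ has chords $v_0v_4,v_1v_5,v_2v_6$, replace it by the cycle $v_0v_4v_3v_2v_1v_5v_6v_7$, which has just two chords of span $4$. This gives $(b)$.
\end{proof}

Fix such $G$ and $F$, and lists $L(e)$ of size $6$. Let $M$ be the perfect matching $E(G)\setminus E(F)$, and let $\cQ$ be the set of chordless $4$-cycles of $F$.

For a cycle $C=v_0\dots v_{n-1}$ of $F$, we call the indices \textit{positions}. Let $m_i$ be the edge of $M$ at $v_i$, and let $c_i$ be its color. Put
$$a_i=v_{i+1}v_{i+2},\qquad K_i=L(a_i),\qquad R_i=K_i\setminus\set{c_i,c_{i+1},c_{i+2},c_{i+3}}.$$
The coloring of $M$ will always obey the \textit{basic rules} $c_i\ne c_{i+1}$, imposed whenever $m_i\ne m_{i+1}$. If every cycle of $F$ is then star edge-colored from the lists $R_i$, each edge of $M$ differs in color from all edges within distance $2$. So it lies on no bichromatic path or cycle of length four, and we have a star edge-coloring of $G$.

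We allow one exception. If $c_i\in K_i\setminus\set{c_{i+1},c_{i+2},c_{i+3}}$, then $a_i$ may \textit{borrow} the color $c_i$. A bichromatic path or cycle of length four containing $m_i$ and $a_i$ must contain $m_ia_{i-1}a_i$. So the borrowing is \textit{safe} if
\begin{quote}
$\ph_{i-1}$ differs from $c_{i+2}$, from $\ph_{i+1}$, and from the colors of the two edges of $F$ at the other end of $m_i$.
\end{quote}
If $m_i=m_{i+4}$ and $n\ge5$, these two edges are $a_{i+2}$ and $a_{i+3}$. Borrowing in the opposite direction along $C$ is symmetric.

\subsection{Rules for the matching}

A \textit{system} for $C$ consists of the basic rules and some \textit{additional rules}. These are either \textit{unary}, of the form $c_i\ne w$ for a fixed color $w$, or \textit{binary}, of the form $c_i\ne c_j$ with $m_i\ne m_j$. A system is \textit{adequate} if, whenever it is obeyed, $C$ has a star edge-coloring from the lists $R_i$ and safe borrowings from chords of $C$.

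Let $X$ be a set of positions and $i\in X$. Let $d_X(i)$ be the number of positions $i\pm1$ in $X$, plus the number of additional rules at $i$ whose positions all lie in $X$. The \textit{surplus} of $X$ is
$$s(X)=\sum_{i\in X}\bigl(3-d_X(i)\bigr).$$
We write $s(C)$ when $X$ consists of all positions. A system is \textit{stable} if $s(C)\ge0$ and $s(X)>0$ for every nonempty proper subset $X$.

To check stability, let each unary rule give charge $1$ to its position. Let each binary additional rule split charge $2$ between its positions, equally unless stated otherwise. The \textit{excess} $\mathrm{ex}(I)$ of a set of positions is its total charge minus $|I|$. Then $s(C)=-\mathrm{ex}(C)$, and a proper subset $X$ satisfies
\begin{equation}\label{eq:arcs}
s(X)\ge\sum_I\bigl(2-\mathrm{ex}(I)\bigr),
\end{equation}
where $I$ runs over the maximal arcs of consecutive positions in $X$. The inequality is strict if some binary rule gives positive charge to a position in $X$ and has its other position outside $X$. In particular, a system is stable if $s(C)\ge0$ and all proper arcs have excess less than $2$.

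If $n\le3$, or $n=4$ and $C$ has a chord, then all $|R_i|\ge3$. The basic rules alone are then adequate, and $s(X)\ge|X|$. In the rest of this subsection, $n\ge5$.

Let $N=\set{j: K_j\ne K_{j+1}}$, and for $j\in N$ fix $w_j\in K_j\setminus K_{j+1}$. Junction $j$ is \textit{tied} if $j\notin N$ and $m_j=m_{j+4}$. In this case $R_j=R_{j+1}$. Any other junction is made good by its \textit{standard rule}:
$$c_j\ne c_{j+4}\quad\text{if } j\notin N,\qquad\qquad c_j\ne w_j\quad\text{if } j\in N.$$
A system is \textit{plain} if $n$ is even and its additional rules are exactly $c_j\ne c_{j+4}$ for all $j$ of one parity. Note that $m_j=m_{j+4}$ and $m_{j+4}=m_{j+8}$ can both hold only if $n=8$. By Lemma~\ref{lem:factor}$(b)$, the equality $m_j=m_{j+4}$ therefore fails for some $j$. It holds for at most four consecutive $j$, and for at most two if $n=8$.

\begin{lemma}\label{lem:tied}
If $C$ has a tied junction, then it has an adequate stable system, which is plain if $s(C)=0$.
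\end{lemma}

\begin{proof}
Label $C$ so that junction $0$ is tied and junction $-1$ is not. Partition the edges into \textit{blocks}, going downwards from $a_{-2}$. If $a_b$ is the next edge, its block is $a_{b-\ell-1},\dots,a_b$, where $\ell\ge0$ is largest such that the junctions $b-\ell,\dots,b-1$ are tied. No block begins with $a_0$, so the last block begins with $a_{-1}$.

When dealing with one block, we relabel it as $a_{-1},a_0,\dots,a_\ell$. Thus $\ell\le4$ and $R_0=\dots=R_\ell=:R$. Impose the standard rule at junction $-1$, charged entirely to position $-1$. If $\ell=1$ and $-1\in N$, add the rule $c_0\ne w_{-1}$. All arcs have excess at most $1$ and $s(C)\ge0$, with equality only for a plain system.

If $\ell=0$ for all blocks, then $R_0=R_1$ in the last block, and Lemma~\ref{lem:even}$(a)$ or $(b)$ applies after a shift of indices. Otherwise, in each block with $\ell\ge1$ fix $\ph_{-1}=t\in R_{-1}$, choosing $t\notin R$ if possible. This is possible when $|R|=2$. Starting from these colors, color all blocks with $\ell=0$ by steps.

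Consider a block with $\ell\ge1$, and put $x=\ph_{\ell+1}$ and $y=\ph_{\ell+2}$. Given $x$ and $y$, we color $a_0,\dots,a_\ell$ properly so that $\ph_1\ne t$ and $(*_i)$ holds for $0\le i<\ell$. The other conditions $(*_i)$ follow because every block will satisfy $\ph_{-1}\ne\ph_1$.

\case{Case 1: $\ell\ge2$ and $|R|\ge3$.}
Color each of $a_\ell,\dots,a_3$ differently from the two following edges. Put $\ph_2=t$ if $t\in R\setminus\set{\ph_3}$, and otherwise take any $\ph_2\in R\setminus\set{\ph_3}$. Then choose $\ph_1\in R\setminus\set{t,\ph_2,\ph_3}$ and $\ph_0\in R\setminus\set{t,\ph_1}$.

\case{Case 2: $\ell\ge2$ and $|R|=2$.}
Here $c_0,\dots,c_3$ are distinct and lie in $K_0$. If $x\notin R$, give $a_\ell,a_{\ell-1}$ the two colors of $R$ and put $h=\ell-2$. If $x\in R$, give $a_\ell$ the other color of $R$, and put $h=\ell$ if this color is $y$, and $h=\ell-1$ if not. In all cases $\set{\ph_{h+1},\ph_{h+2}}=R$ and $\ph_{h+1}\ne\ph_{h+3}$. Put $\ph_h=\ph_{h+2}$, and let $a_i$ borrow $c_i$ for $\max(0,h-3)\le i<h$. If $h=4$, give $a_0$ the color of $R\setminus\set{\ph_4}$.

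For a borrowing edge $a_i$, the colors $\ph_{i+1},\ph_{i+2},\ph_{i+3}$ lie in $R\cup\set{c_{i+1},c_{i+2}}$. The color $\ph_{i-1}$ is $c_{i-1}$ or $t$, both outside this set, except when $h=4$ and $i=1$. In that case $\ph_0\notin\set{c_2,c_3,\ph_4}=\set{\ph_2,\ph_3,\ph_4}$. So all borrowings are safe.

\case{Case 3: $\ell=1$.}
If $|R\setminus\set{t,x}|\ge2$, give $a_0,a_1$ two colors from this set. Otherwise $R\setminus\set{t,x}=\set{u}$ for some $u$, and $x\in R\setminus\set{t}$. We claim that $c_0$ lies in $K^*=K_0\setminus\set{c_1,c_2,c_3}$. This is clear if $|R|=2$. If $|R|=3$, then $t\in R$, so $R_{-1}\subseteq R$. For $-1\notin N$, we get $c_3\notin R_{-1}$ while $c_3\ne c_{-1}$ and $c_3\ne c_4=c_0$. Hence $c_3\in\set{c_1,c_2}$ or $c_3\notin K_0$. For $-1\in N$, we get $w_{-1}\notin R_{-1}$, hence $w_{-1}\in\set{c_1,c_2}$. Either way $|K^*|\ge4>|R|$, which proves the claim. Now put $\ph_1=u$. If $y\ne u$, put $\ph_0=x$. If $y=u$, let $a_0$ borrow $c_0$, which is safe as $t\notin\set{u,x,c_2}$.

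\smallskip
It remains to order the blocks so that $y$ is known when needed. If some block has $\ell=0$, proceed downwards from it. Suppose that none has. If some block has $\ell\ge2$, then its junctions $\ell-2$ and $\ell+2$ are tied. So $n=8$ and there are two blocks, both with $\ell=2$. In Cases 1 and 2 with $\ell=2$, the color $\ph_0$ does not depend on $y$, so we can fix it in both blocks first.

Finally, let $\ell=1$ in all blocks. If some block has $|R\setminus\set{t,x}|\ge2$, start there. Otherwise, in every block put $\ph_0=u$ and let $a_1$ borrow $c_4=c_0$ in the opposite direction. Safety requires $x\notin\set{c_2,\ph_0,\ph_{-1},\ph_{-2}}$. This holds since $x\in R\setminus\set{u,t}$ and $\ph_{-2}=c_{-3}=c_1$. Moreover $\ph_1\ne t$ and $\ph_0\ne x$, as required.
\end{proof}

Odd cycles with identical lists need a separate coloring lemma.

\begin{lemma}\label{lem:unif}
Let $n\ge7$ be odd, let $N=\emptyset$, and let the junctions $0,1,3,\dots,n-2$ be good. Suppose that the basic rules are obeyed, and that $|R_0|\ge3$, or $c_0\ne c_7$, or $n=7$ and $C$ is chordless. Then $C$ is colorable.
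\end{lemma}

\begin{proof}
Since all $K_i$ are equal,
\begin{equation}\label{eq:U}
\text{a color of $R_i\setminus R_{i+1}$ equals $c_{i+4}$, so it lies in none of $R_{i+1},\dots,R_{i+4}$.}
\end{equation}
By Lemma~\ref{lem:odd}, we may assume that $Z=R_0\cup R_1\cup R_2$ has three colors. Then $Z=R_1\cup R_2$, so $R_0\subseteq R_1$ by~\eqref{eq:U}, and $R_1=Z$. The set $B=Z\setminus R_0$ is empty or equals $\set{c_0}$. Given $\ph_3\notin B$, we can give $a_0,a_1,a_2$ three distinct colors with $\ph_1,\ph_2\ne\ph_3$, taking $\ph_0=\ph_3$ if $\ph_3\in Z$. We call this \textit{finishing}.

\case{Case 1: $R_3\subseteq R_4$.}
Then $|R_4|\ge3$. Given $\ph_5$, choose $\ph_3\ne\ph_5$, outside $B$ if possible, and $\ph_4\notin\set{\ph_3,\ph_5}$. If $\ph_3\notin B$, finish. Otherwise $R_3=\set{c_0,\ph_5}$, so $\ph_4\in R_4\setminus R_3$, and $\ph_4\notin R_2$ by~\eqref{eq:U}. Then take $\ph_1=c_0$, $\ph_2\ne c_0$ and $\ph_0\ne\ph_2$. Thus for every $\ph_5$ we can color $a_4,\dots,a_0$ so that $(*_{-1}),\dots,(*_3)$ hold.

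If there is an anchor at some $j\in\set{5,7,\dots,n-2}$, start with it and go around $C$. Otherwise (A) and~\eqref{eq:U} show that $R_5$ is contained in $R_6,\dots,R_{n-1},R_0,R_1$, hence in all lists, and that Lemma~\ref{lem:alt} applies with $T=\set{a_1,a_4,a_6,\dots,a_{n-1}}$.

\case{Case 2: $R_3\not\subseteq R_4$.}
Then $c_7\in R_3\setminus(R_4\cup R_5)$. If $c_7\notin B$, put $\ph_3=c_7$, finish, make steps $n-2,\dots,5$, and choose $\ph_4\ne\ph_5$.

This leaves the case where $n=7$, $C$ is chordless, $|R_0|=2$, and $c_0\in R_1\cap R_3$. By~\eqref{eq:U}, $c_0\in R_2$. If $|R_2|=3$, shift the indices by two and use the part already proved. So let $R_2=\set{c_0,w}$ and $R_0=\set{w,t}$. The six colors are $c_0,c_1,c_2,c_3,w,t$. As $t\in R_1$, we have $c_4=c_1$ and $c_5=t$. Also $c_6\notin\set{c_0,t}$ by the basic rules. The following sequences $(\ph_0,\dots,\ph_6)$ are star edge-colorings from the lists $R_i$:
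\begin{align*}
&(t,c_0,w,c_0,c_3,z,c_3)\ \text{ with } z\in\set{w,c_2}\setminus\set{c_6}, &&\text{if } c_6\ne c_3,\\
&(w,t,c_0,c_2,w,c_2,t), &&\text{if } c_6=c_3.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $C$ has no tied junction, and that $n$ is even, or $n=5$, or $N\ne\emptyset$, or $C$ has a chord of span at most $3$. Then $C$ has an adequate stable system. If $s(C)=0$, then the system has a binary additional rule, and one of the following holds: it is plain; $n=6$ and it has exactly four unary rules; or $n\ge7$ is odd and it has a unary rule.
\end{lemma}

\begin{proof}
For $n=5$, the rules $c_j\ne c_{j+4}$ are basic, and we do not count them as additional. The systems below then have at most three additional rules, all unary and at most two per position. So they are stable with $s(C)>0$, and we count charges only for $n\ge6$.

\case{Case 1: $N=\emptyset$.}
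If $n$ is even, a plain system is stable, and it is adequate by Lemma~\ref{lem:even}$(c)$. If $n=5$, use only the basic rules, which make all junctions good. After a rotation $c_1\ne c_4$, so $R_0\cup R_1\cup R_2\supseteq K_0\setminus\set{c_2,c_3}$, and Lemma~\ref{lem:odd} applies. Otherwise, label $C$ so that two of $m_0,\dots,m_3$ coincide; then $|R_0|\ge3$. The standard rules at $1,3,\dots,n-2$ are adequate by Lemma~\ref{lem:unif}. All arcs have excess at most $1$, and $s(C)=1$.

\case{Case 2: $N$ contains all junctions.}
Take $j$ with $m_j\ne m_{j+4}$, labeled so that $j=0$ for even $n$ and $j=1$ for odd $n$. If $|K_j\setminus K_{j+1}|\ge2$, forbid two colors of this set at position $j$. Otherwise forbid $w_j$ at $j$, forbid the color of $K_{j+1}\setminus K_j$ at $j+4$, and require $c_j\ne c_{j+4}$. In both cases $|R_j\cup R_{j+1}|\ge4$. Add the standard rules at $j+2,j+4,\dots,n-2$. The system is adequate by Lemma~\ref{lem:odd} or~\ref{lem:even}$(d)$, and its total charge is at most $\lfloor n/2\rfloor+3$.

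For $n\ge7$ this is less than $n$. Let the binary rule give $3/2$ to $j$ and $1/2$ to $j+4$. These two positions then have charge at most $5/2$, and all others at most $1$. An arc containing both contains two positions of charge $0$, so the system is stable. For $n=6$, replace the rule at junction $4$ by its mirror image, a unary rule at position $2$. Then even positions have charge at most $2$, and odd ones have none. Here $s(C)=0$ only if there are four unary rules and a binary one.

\smallskip
In the remaining cases, we label $C$ so that $0\in N$ and $1\notin N$, and write $w=w_0$. Thus $w\notin K_1=K_2$. Note that
\begin{equation}\label{eq:w}
\text{if $c_0\ne w$ and $c_1\ne w$, then $w\in R_0$ or $w\in\set{c_2,c_3}$.}
\end{equation}

\case{Case 3: $n$ is even.}
Use the standard rules at the even junctions, each charged to its first position. If $0$ is the only even element of $N$, then Lemma~\ref{lem:even}$(c)$ applies. Otherwise add $c_1\ne w$, and apply~\eqref{eq:w} and Lemma~\ref{lem:even}$(a)$ or $(b)$. In both cases arcs have excess at most $1$, and $s(C)\ge1$.

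\case{Case 4: $n$ is odd.}
Use the standard rules at the junctions in $S=\set{1,3,\dots,n-2}$. In particular $c_1\ne c_5$, so $w\in R_0$ or $w\in\set{c_2,c_3}$ implies $|R_0\cup R_1\cup R_2|\ge4$, and then Lemma~\ref{lem:odd} applies.

Suppose first that $N=\set{-1,0}$. If $w\in\set{c_0,c_1}$, then symmetrically $|R_{-1}\cup R_{-2}|\ge4$, and Lemma~\ref{lem:odd} applies in the opposite direction. So no more rules are needed, and the system is stable with $s(C)=1$, as in Case~1.

Now suppose that $N$ does not consist of just two consecutive junctions. Then we can choose the labeling so that $N\cap S\ne\emptyset$. Indeed, if $N$ has an isolated element, label it $0$; since $|N|\ge2$, one of the two directions works. Otherwise, either the run of $N$ ending at $0$ contains $n-2$, or another run contains an odd index.

Add the rules $c_0\ne w$ and $c_1\ne w$. The system is adequate by~\eqref{eq:w}. The positions $0,1,2,\dots,n-1$ have charges
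$$2,\ 2,\ 1,\ 1,\ 0,\ 2,\ 0,\ \dots,\ 2,\ 0,$$
except that position $j+4$ has one less for each $j\in N\cap S$. So $s(C)\ge0$, and a proper arc has excess at most $2$. Equality requires that the arc contains $0$ and $1$, begins at an odd position $b$ with $5\le b\le n$, and contains no $j+4$ with $j\in N\cap S$.

By~\eqref{eq:arcs}, a nonempty proper set $X$ with $s(X)\le0$ is such an arc, and no binary rule leaves it. Then $b\in X$ forces $b-4\in X$. Hence $b+2\in X$, which forces $b-2\in X$. So $X$ misses only $b-1$, and it contains $j+4$ for all $j\in S$, a contradiction.
\end{proof}

The cycles not yet covered have odd length $n\ge7$, have $N=\emptyset$, and have no chord of span at most $4$. Consider a labeling of such a cycle, with $m_0\ne m_7$ if $n\ge9$. Its \textit{special system} has the additional rules
$$c_j\ne c_{j+4}\quad(j=0,1,3,\dots,n-2),\qquad\text{and}\qquad c_0\ne c_7\ \text{ if } n\ge9.$$
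It is adequate by Lemma~\ref{lem:unif}. Positions $1,2,3,4$ lie in one additional rule each, position $5$ in two, and positions $6,8,\dots,n-1$ in none.

\begin{lemma}\label{lem:special}
In a special system, let $X$ be a nonempty set of positions that misses $1$, or misses both $3$ and $6$, or misses both $5$ and $6$. Then $s(X)>0$, except that $s(X)=0$ if $n\ge9$ and $X$ misses only $1$.
\end{lemma}

\begin{proof}
For $n=7$, the excesses of the positions $0,\dots,6$ are $1,0,0,0,0,1,-1$. The only arc of excess $2$ is $0,\dots,5$, which is not contained in $X$.

Let $n\ge9$. Let the rules $c_0\ne c_4$ and $c_3\ne c_7$ give $7/4$ to positions $4$ and $3$, and $1/4$ to positions $0$ and $7$. The excesses of $0,\dots,n-1$ are then
$$\tfrac54,\ 0,\ 0,\ \tfrac34,\ \tfrac34,\ 1,\ -1,\ \tfrac54,\ -1,\ 1,\ -1,\ \dots,\ 1,\ -1,$$
where the sequence ends at position $8$ if $n=9$. In~\eqref{eq:arcs} we may ignore the charges of rules involving a missing position.

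If $3$ and $6$ are missing, all arcs in $X$ have excess at most $7/4$. The same holds if $5$ and $6$ are missing, since positions $1$ and $9$ each lose one unit. If $1$ is missing, position $5$ loses one unit. Then all arcs have excess less than $2$, except the arcs $2,\dots,n$ and $3,\dots,n$, which have excess $2$. The first has surplus $0$. For the second, the rule $c_{n-2}\ne c_2$ makes~\eqref{eq:arcs} strict.
\end{proof}

\subsection{Coloring the matching}

We need the characterization of degree-choosable graphs~\cite{Bor,ERT}.

\begin{theorem}[Borodin, 1977; Erd\H{o}s, Rubin, Taylor, 1979]\label{thm:ert}
Let $H$ be a connected simple graph in which each vertex has a list of size at least its degree. If $H$ has no proper vertex-coloring from these lists, then all list sizes equal the degrees, and every block of $H$ is a complete graph or an odd cycle.
\end{theorem}

A \textit{piece} is a component of the graph obtained from $G$ by deleting the vertices of all cycles in $\cQ$. An edge of $M$ is \textit{loose} if it has exactly one end in a piece.

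\begin{lemma}\label{lem:piece}
Let $P$ be a piece, and let the list of each loose edge meeting $P$ be reduced to a set of at least four colors. Then there are adequate systems for the cycles of $F$ in $P$, and a coloring of the edges of $M$ meeting $P$ from their lists, that obeys all these systems.
\end{lemma}

\begin{proof}
We delete the edges one at a time, and color them in the reverse order. Let $X_C$ be the set of positions of $C$ whose edges have not been deleted. The \textit{cost} of such a position $i$ is $d_{X_C}(i)$. The cost of an edge is the sum of the costs of its ends, where the outer end of a loose edge costs $2$. We delete only edges of cost at most $5$. Each of them will have a color available when its turn comes.

The cycles of length at most $4$, and those of Lemmas~\ref{lem:tied} and~\ref{lem:stable}, get their stable systems. The others get special systems, with labelings chosen as follows.

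Suppose that such a cycle has a chord. One of the two arcs between its ends has odd length at least $5$, so we can label the cycle with $m_1=m_q$, where $q\in\set{6,8,\dots,n-1}$. If $m_0=m_7$, relabel this chord as $m_1=m_8$, and repeat until $m_0\ne m_7$. This terminates because $n$ does not divide $14$. The chord $m_1$ costs $3+2$, and we delete it at the outset.

A chordless cycle of this kind is called \textit{flexible}. We leave it unlabeled at first, and declare each of its positions to cost $3$. When its first edge is deleted, we label the position of that edge by $1$, which justifies the cost.

On at most one flexible cycle, we instead delete the first edge at a position $q$ at cost $2$. That cycle is then \textit{pending}: it stays unlabeled, and its other positions still cost $3$. When a second edge is deleted from it, at a position $p$, we label it so that $(p,q)$ is $(5,6)$, or $(3,6)$, or $p=1$ and $q\in\set{6,8,\dots,n-1}$. This is possible because one of the two arcs between $p$ and $q$ has odd length. It justifies both costs.

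Suppose that some edges remain, and that all of them cost at least $6$. Summing over the remaining edges $e$, we have
$$\sum_e\bigl(6-\mathrm{cost}(e)\bigr)=(\text{number of remaining loose edges})+\sum_{C\text{ labeled}}s(X_C),$$
where only flexible cycles can be unlabeled. By stability and Lemma~\ref{lem:special}, all terms on the right are nonnegative. So they all vanish, and every remaining edge costs exactly $6$. Hence each cycle is empty (all its edges of $M$ are deleted), or untouched, or pending, or flexible with $n\ge9$ and only position $1$ deleted.

In the last case, reverse the labeling of that cycle, keeping position $1$. The sum above stays $0$. The former position $2$ becomes position $0$, and its cost rises from $2$ to $4$. As the cycle is chordless, the corresponding edge now costs $8$. So some other edge costs at most $5$, and we can continue. We may therefore assume that this case does not occur.

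If there is a pending cycle, its deleted edge is the only edge between the empty cycles and the others. This is impossible, since that edge will be chosen not to be a bridge. So every cycle is empty or untouched. As $P$ is connected, nothing has been deleted. In particular there are no loose edges, and $P=G$.

If there is a flexible cycle, choose an edge of $M$ at it that is not a bridge. Its other end costs $3$. We delete it at cost $2+3$, make the cycle pending, and continue.

We are left with the case where all cycles have stable systems with $s(C)=0$, and every edge costs $6$. Let $H$ be the simple graph on $M$ in which two edges are adjacent if a basic or binary rule joins them. Remove from each list the colors forbidden by unary rules. Then $H$ is connected, and the list sizes are at least the degrees. Suppose that $H$ is not colorable, and apply Theorem~\ref{thm:ert}. Then no chord has span $1$, and no two rules join the same two edges. So the basic rules form a connected $4$-regular spanning subgraph $H_0$ of $H$, and each vertex of $H$ is in exactly two additional rules.

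An end-block of $H$ must be complete with at least five vertices. Suppose that it contains a cut-vertex $z$ of $H$. Since $H_0$ is connected and Eulerian, exactly two edges of $H_0$ join $z$ to this block. So $z$ has degree at most $4$ in the block, which is therefore $K_5$. But then each of its other four vertices is adjacent to $z$ in $H_0$, a contradiction. Hence $H=K_r$ with $5\le r\le7$, the graph $G$ has $2r$ vertices, and each edge of $M$ is in $7-r$ unary rules.

We now use the description of the systems with $s(C)=0$ in Lemmas~\ref{lem:tied} and~\ref{lem:stable}. Each has a binary additional rule, so $r\ne5$. If $r=6$, then the cycle lengths are $12$ or $6,6$, so the number of unary rules is $0$, $4$ or $8$, and not $6$. If $r=7$, all systems are plain. A plain system on an $8$-cycle repeats its rules, so $F$ is a $14$-cycle, say with the additional rules on even positions.

Every edge of $M$ then has one even and one odd end. Identify $m_{2i}$ with $i\in\mathbb{Z}_7$. The additional rules join $i$ to $i+2$, and basic rules join $m_{2i+1}$ to $i$ and $i+1$. Since there are no loops or repetitions, both $m_{2i+1}-i$ and $m_{2i+1}-i-1$ avoid $0$ and $\pm2$. This forces $m_{2i+1}=i+4$ for all $i$. But then $i$ and $i+4$ are joined twice, through the positions $2i+1$ and $2i+7$. This contradiction shows that $H$ is colorable.
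\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
It suffices to color a connected cubic graph $G$ with at most one bridge. We keep the notation above.

When the cycles of $F$ are contracted, each member of $\cQ$ becomes a cut-vertex. So some cycle of $F$ is not in $\cQ$; we call it the root. For $Q\in\cQ$, the component of $G-V(Q)$ containing the root is its \textit{upper side}, and the other is its \textit{lower side}. Accordingly, $Q$ has two opposite \textit{upper edges} and two opposite \textit{lower edges} in $M$. An edge joining two members of $\cQ$ is upper for at least one of them. The \textit{depth} of an edge of $M$ is the number of $Q\in\cQ$ whose lower side it meets.

A \textit{thread} is a maximal sequence $e_0,Q_1,e_1,\dots,Q_r,e_r$, with $r\ge0$, in which $e_{i-1}$ and $e_i$ are the upper edges of $Q_i\in\cQ$. No such sequence closes up, since its cycle nearest to the root has an upper edge leading to a nearer cycle. So the threads partition $M$. Each of $e_0,e_r$ meets a piece or is a lower edge. All edges of a thread have the same depth, as do all edges of $M$ meeting a piece. The lower edges of $Q$ are one deeper than its upper edges.

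For each $Q\in\cQ$, let $K(Q)$ be the list of one fixed edge of $Q$. Call $Q$ \textit{settled} if its upper edges have the same color, or one of them has a color outside $K(Q)$. A settled cycle is colorable by Lemma~\ref{lem:c4}. We color $M$ in order of increasing depth. Each lower edge of a cycle $Q$ avoids the colors of the upper edges of $Q$, which ensures the basic rules of $Q$. At a given depth, we treat the threads as follows.

Suppose that an end edge of a thread, say $e_0$, is a lower edge. It has at least four possible colors. If $e_{i-1}$ has at least four possible colors, then all but at most two colors of $L(e_i)$ can be combined with one of them so as to settle $Q_i$. By induction, at least four colors of $e_r$ extend to a coloring of the thread that settles $Q_1,\dots,Q_r$. If $e_r$ meets a piece, we reduce its list to these colors. If it is a lower edge, we choose one of them that avoids the two colors forbidden at its far end.

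Next, we apply Lemma~\ref{lem:piece} to the pieces at this depth, and complete the threads just considered. In every other thread, $e_0$ and $e_r$ are now colored. We color $e_1,\dots,e_{r-1}$ in turn so as to settle $Q_1,\dots,Q_{r-1}$. This is possible: if $L(e_i)\ne K(Q_i)$, use a color outside $K(Q_i)$; otherwise repeat the color of $e_{i-1}$, unless that color is itself outside $K(Q_i)$.

At the end, no edge joins two unsettled cycles. Indeed, each thread contains at most one unsettled cycle, and a thread with a lower end edge contains none.

Color all cycles in the pieces, using adequacy, and all colorable members of $\cQ$. Let $Q$ be one of the remaining cycles. By Lemma~\ref{lem:c4}, its four lists $R_i$ equal one set $\set{x,y}$. So $c_0,\dots,c_3$ are distinct, and every edge of $Q$ has the list $\set{x,y,c_0,\dots,c_3}$. The two edges of $F$ at the other end of $m_i$ are already colored; let $A_i$ be the set of their colors.

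If $A_i=\set{x,y}$ for all $i$, let every $a_i$ borrow $c_i$. Suppose next that $A_i\ne\set{x,y}$ for some $i$, and that $c_i\notin A_{i+1}$ or $c_i\notin A_{i-1}$. By symmetry, $x\notin A_0$ and $c_0\notin A_1$, and we take $(\ph_0,\ph_1,\ph_2,\ph_3)=(c_0,c_1,y,x)$. In the remaining case, $A_i\ne\set{x,y}$ implies $c_i\in A_{i-1}\cap A_{i+1}$, and some $A_i$ differs from $\set{x,y}$. Hence $A_i=\set{c_{i-1},c_{i+1}}$ for all $i$, and we take $(c_0,y,c_2,x)$. In each case $Q$ gets four colors and all borrowings are safe. This completes a star edge-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $G$ is connected. If it is cubic, it is bridgeless. Otherwise take two copies of $G$, and join each vertex $v$ to its copy by $3-d(v)$ edges. Every bridge of $G$ has a vertex of degree less than $3$ on both sides, so it now lies on a cycle. A new edge is a bridge only if it is the only new edge. So Theorem~\ref{thm:list} applies. Finally, a bipartite graph has no closed bridge, as one sees by counting modulo $3$ the edges on the side in question from each color class.
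\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $G$ be a connected counterexample with the fewest edges. Suppose that $e=uv$ is a bridge, and that $u$ and $v$ both have degree at least $2$. By minimality, each side together with $e$ has a star edge-coloring with six colors. Permute the colors on one side so that the colorings agree on $e$, and the other edges at $u$ and $v$ have pairwise distinct colors. A path with edges on both sides then has at least three colors, so we have colored $G$, a contradiction.

Hence every bridge is a pendant edge. By Corollary~\ref{cor}, some bridge $e$ is closed. Thus $G$ consists of a bridgeless graph $B$ and the pendant edge $e$, and all vertices of $B$ have degree $3$ in $G$. Two copies of $B$ joined by $e$ form a cubic graph with one bridge that contains $G$. This contradicts Theorem~\ref{thm:list}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:six} settles Conjecture~\ref{conj} completely, and $K_{3,3}$ shows that none of our three bounds can be lowered. The list problem is not completely settled. For subcubic graphs that lie in no cubic graph with at most one bridge, Theorem~\ref{thm:seven} remains the best general bound. Every such graph has a closed bridge. In the proof of Theorem~\ref{thm:six} we crossed bridges by permuting colors, which is not possible with lists, and a cubic graph with many bridges need not have a perfect matching. So the following part of the question from~\cite{DMS} stays open.

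\begin{question}
Does $\chisl{G}\le6$ hold also for all subcubic graphs $G$ with closed bridges?
\end{question}

A counterexample would have $\chis{G}\le6<\chisl{G}$. It would therefore also show that the star chromatic index and its list version can differ.

{\small
\begin{thebibliography}{99}

\bibitem{BLMSS}
\v{L}.~Bezegov\'{a}, B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'{a}, R.~Sot\'{a}k, and R.~\v{S}krekovski.
Star edge coloring of some classes of graphs.
\textit{J. Graph Theory} 81 (2016), 73--82.

\bibitem{Bor}
O.~V.~Borodin.
Criterion of chromaticity of a degree prescription (in Russian).
In \textit{Abstracts of the IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk, 1977, 127--128.

\bibitem{CGR}
C.~J.~Casselgren, J.~B.~Granholm, and A.~Raspaud.
On star edge colorings of bipartite and subcubic graphs.
arXiv:1912.02467.

\bibitem{DMS}
Z.~Dvo\v{r}\'{a}k, B.~Mohar, and R.~\v{S}\'{a}mal.
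Star chromatic index.
\textit{J. Graph Theory} 72 (2013), 313--326.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin, and H.~Taylor.
Choosability in graphs.
\textit{Congr. Numer.} 26 (1979), 125--157.

\bibitem{KS}
T.~Kaiser and R.~\v{S}krekovski.
Cycles intersecting edge-cuts of prescribed sizes.
\textit{SIAM J. Discrete Math.} 22 (2008), 861--874.

\bibitem{KKR}
S.~Kerdjoudj, A.~Kostochka, and A.~Raspaud.
List star edge-coloring of subcubic graphs.
\textit{Discuss. Math. Graph Theory} 38 (2018), 1037--1054.

\bibitem{LS}
H.~Lei and Y.~Shi.
A survey on star edge-coloring of graphs.
arXiv:2009.08017.

\bibitem{LSS}
H.~Lei, Y.~Shi, and Z.-X.~Song.
Star chromatic index of subcubic multigraphs.
arXiv:1701.04105.

\bibitem{LD}
X.-S.~Liu and K.~Deng.
An upper bound on the star chromatic index of graphs with $\Delta\ge7$.
\textit{J. Lanzhou Univ. Nat. Sci.} 44 (2008).

\bibitem{LMS}
B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'{a}, and R.~Sot\'{a}k.
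Note on list star edge-coloring of subcubic graphs.
arXiv:1709.03293.

\bibitem{PV}
K.~Pradeep and V.~Vijayalakshmi.
Star edge coloring of subcubic graphs.
\textit{Appl. Math. Inf. Sci.} 13(2) (2019), Article 16.

\end{thebibliography}
}

\end{document}
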